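\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TFVS}{\mathsf{TFVS}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Constant-Level Sherali--Adams Has Integrality Gap Two\\
for Weighted Feedback Vertex Set in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well linear programs of polynomial size approximate weighted
feedback vertex set in tournaments.  There is an absolute constant $r_0$ such
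that $r_0$ rounds of the Sherali--Adams hierarchy, applied to the triangle
relaxation, have integrality gap exactly $2$.  The rounding is deterministic
and runs in polynomial time.  This answers a question of Aprile, Drescher,
Fiorini, and Huynh, and no polynomial-size linear relaxation has a smaller gap.
The proof rests on a decomposition that splits almost all of a tournament into
pieces, in each of which every vertex forms a directed triangle with one of a
bounded number of arcs.  Conditioning on these arcs rounds the variables that
are well below $1/2$ with a surplus.  For variables just below $1/2$, the same
arcs drive an amplification step that can be repeated without using further
rounds.  We also show that lifting is essential here: for every fixed $r$, the
relaxation formed by all valid inequalities on at most $r$ vertices has gap
strictly greater than $2$.
\end{abstract}

\section{Introduction}

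In a tournament, every two vertices are joined by exactly one arc.  Given
nonnegative vertex weights $w$, weighted feedback vertex set in tournaments, or
weighted $\TFVS$, is the problem of deleting a lightest set of vertices so that
no directed cycle remains.  It is enough to hit the directed triangles.  The
natural linear relaxation therefore has a variable $x_v\in[0,1]$ for each
vertex and a constraint $x_a+x_b+x_c\geq1$ for each directed triangle.  Its
integrality gap is $3$.

Much of the progress on the problem has come from studying and strengthening
this relaxation.  That approach gave the ratios $5/2$ of Cai, Deng, and
Zang~\cite{cai2001}, $7/3$ of Mnich, Vassilevska Williams, and
V\'egh~\cite{mnich2016}, and $9/4$ of Ghorbani and Mnich~\cite{ghorbani2026}.
Aprile et al.~\cite{aprile2023} proved that one round of the Sherali--Adams
hierarchy has gap exactly $7/3$, and asked whether a constant number of rounds
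leads to a $2$-approximation.  Factor two has so far been reached by other
means.  Lokshtanov et al.~\cite{lokshtanov2021} obtained it with a randomized
pivoting algorithm.  Li and Wu~\cite{liwu2026} gave a deterministic
$(2+\eps)$-approximation, as did Ghorbani and Mnich independently
(see~\cite{modak2026}), and Modak and Saurabh~\cite{modak2026} then gave a
deterministic $2$-approximation.  A smaller constant would imply
$\mathrm{P}=\mathrm{NP}$, by Speckenmeyer's reduction from vertex
cover~\cite{speckenmeyer1990} and a recent hardness
theorem~\cite{openai2026}.  Both factor-two algorithms are analyzed against an
unknown optimum solution, and they leave the question of Aprile et al.\ open.

This paper answers that question affirmatively.  There is an absolute constant
$r_0$ such that every point $x$ that survives $r_0$ rounds can be rounded, in
deterministic polynomial time, to a feedback vertex set $S$ with
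\[
  w(S)\leq\sum_v w(v)\min\{1,2x_v\}.
\]
As far as we know, this is the first polynomial-size relaxation of weighted
$\TFVS$ with gap two.  The bound is optimal among all polynomial-size linear
relaxations, without any complexity assumption.  It contains the deterministic
ratios of~\cite{liwu2026,modak2026} as consequences, and it extends to
quasi-transitive digraphs.  Our value of $r_0$ is enormous, so the result
concerns the strength of the relaxation and does not give a faster algorithm.

The number of rounds does not depend on an accuracy parameter.  This cannot be
explained by small obstructions, such as the seven-vertex inequalities
of~\cite{mnich2016}.  We prove that for every fixed $r$, all valid inequalities
on at most $r$ vertices together still have gap greater than two.  The
consistency between overlapping sets that the hierarchy enforces is therefore
needed.

We work with the bias $s_v=1-2x_v$.  Factor two amounts to finding a transitive
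subtournament of weight at least $\sum_v w(v)\max\{s_v,0\}$.  If the two ends of
an arc have positive bias, then the relaxation keeps both with positive
probability.  In that event it deletes every witness of the arc, meaning every
vertex that completes the arc to a directed triangle.  We decompose the
tournament into pieces whose vertices witness a bounded number of arcs.
Conditioning on those arcs handles the vertices of bias at least $\eps$, and
leaves a surplus of $\eps/2$ per unit of weight.

The main new step treats arbitrarily small bias.  Reweighting the relaxation
\emph{against} the arcs of a piece raises the bias of most of its vertices,
unless the piece already contains a heavy transitive set.  After two such
reweightings we can discard them and retain a conclusion about the original
solution: the lower bound on the probability of keeping a pair of vertices has
grown by a factor $3/2$.  The step can thus be iterated with a fixed number of
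rounds.  It keeps an $\Omega(\delta^{1/4})$ fraction of the weight at bias
$\delta$, where only a fraction $\delta$ is required.  Comparing the two
procedures over all scales removes the error term.

Several ingredients have precedents.  Breadth-first layers of a tournament are
used in~\cite{mnich2016,aprile2023}.  Covering vertices by the witnesses of a
shortest path is due to Klingelhoefer and Newman~\cite{klingelhoefer2023}, and
deleting every $\ell$th layer is Baker's shifting technique~\cite{baker1994}.
Modak and Saurabh~\cite{modak2026} pay for cuts with the saving obtained from
the witnesses of a surviving arc; Lemma~\ref{lem:condition} is a fractional
counterpart of that idea.  The inequality for diagonals in~\cite{aprile2023}
is an early case of passing pair probabilities from an arc to its witnesses.

Section~\ref{sec:prelim} defines the relaxation, and
Section~\ref{sec:decomp} proves the decomposition.
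Sections~\ref{sec:large} and~\ref{sec:small} treat large and small bias.
Section~\ref{sec:algorithm} combines them into the rounding algorithm, and
Section~\ref{sec:gap} bounds its running time and derives the integrality gap.
Section~\ref{sec:support} proves the lower bound for inequalities of constant
support.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tournaments and witnesses}

Let $T$ be a tournament with vertex set $V$ and $n=|V|$, and let
$w\colon V\to\mathbb Q_{\geq0}$.  A \emph{triangle} always means a directed
triangle.  A vertex set is \emph{transitive} if it contains no triangle, which
holds exactly when it induces an acyclic subtournament.  A feedback vertex set
(FVS) is the complement of a transitive set.  We write $N^-[v]$ and $N^+[v]$
for the closed in- and out-neighborhoods, and $t^+=\max\{t,0\}$.

\begin{definition}[Witness]
A vertex $v$ \emph{witnesses} an arc $a\to b$ if $b\to v\to a$.
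\end{definition}

\begin{definition}[Separated family]
A family of disjoint vertex sets is \emph{separated} if every triangle
contained in its union is contained in one member.  The weight of the family is
the weight of its union.
\end{definition}

The strong components of a tournament form a separated family.  A family stays
separated when a member is replaced by a subset, or by a separated family of
subsets.  If we choose a transitive subset of each member, the union is
transitive.

\subsection{The Sherali--Adams relaxation}

The triangle relaxation consists of the bounds $0\leq x_v\leq1$ and the
constraints $x_a+x_b+x_c\geq1$ for all triangles.  To apply $r$ rounds of the
Sherali--Adams hierarchy~\cite{sherali1990}, multiply each constraint by each
polynomial
\begin{equation}\label{eq:product}
  \prod_{v\in I}(1-x_v)\prod_{v\in S\setminus I}x_v,
  \qquad I\subseteq S\subseteq V,\quad |S|\leq r.
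\end{equation}
Then replace $x_v^2$ by $x_v$, and replace every monomial of degree at least two
by a new variable.  We denote the resulting system by $\SA_r(T)$.  It has size
$n^{O(r)}$.  The \emph{integrality gap} of a relaxation is the supremum, over
all $T$ and $w$, of the minimum weight of an FVS divided by the minimum of
$\sum_v w(v)x_v$ over the relaxation.

\begin{definition}[Local distribution]
An \emph{$r$-local distribution} $\mu$ on $T$ assigns to every $S\subseteq V$
with $|S|\leq r$ a probability distribution $\mu_S$ on the transitive subsets of
$S$.  These must be consistent: if $S'\subseteq S$ and $J$ has law $\mu_S$, then
$J\cap S'$ has law $\mu_{S'}$.
\end{definition}

We think of $J$ as the set of kept vertices and put $x_v=\Pr[v\notin J]$.  A
solution of $\SA_r(T)$ gives an $r$-local distribution with the same values
$x_v$.  Indeed, let $\mu_S(I)$ be the linearization of~\eqref{eq:product}.  The
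lifted bounds make these numbers nonnegative, and the identity $x_v+(1-x_v)=1$
gives normalization and consistency.  If $I$ contains a triangle, multiplying
its constraint by~\eqref{eq:product} gives $-\mu_S(I)\geq0$.

A function $f$ of $J$ is \emph{$q$-local} if it depends only on $J\cap S$ for
some set $S$ of at most $q$ vertices.  For $q\leq r$, the expectation $\E[f]$ is
computed under $\mu_S$.  Any calculation that involves at most $r$ vertices
takes place in a genuine probability space.  If $f\geq0$ is $q$-local and
$\E[f]>0$, then
\[
  \mu^f_S(I)=\frac{\E\bigl[f\cdot\one[J\cap S=I]\bigr]}{\E[f]}
\]
defines an $(r-q)$-local distribution, the \emph{reweighting} of $\mu$ by $f$.
Conditioning is the case in which $f$ is an indicator.  A local distribution
also restricts to every subtournament.

\subsection{Bias}

Let $\xi_v=1$ if $v\in J$ and $\xi_v=-1$ otherwise.  The \emph{bias} of $v$ is
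\[
  s_v=\E[\xi_v]=1-2x_v.
\]
For distinct vertices $a,b$, let $\chi_{ab}=\one[a,b\in J]$.  Every transitive
set $J$ satisfies
\begin{align}
  \chi_{ab}&\geq\tfrac12(\xi_a+\xi_b),\label{eq:pair}\\
  \chi_{ab}\,\xi_v&=-\chi_{ab}
  \qquad\text{if $v$ witnesses the arc $a\to b$.}\label{eq:kill}
\end{align}
In particular, $\E[\chi_{ab}]\geq(s_a+s_b)/2$, and $x_v\geq\E[\chi_{ab}]$ for
every witness $v$ of $a\to b$.

Below, all input numbers are rational, and \emph{find} means find in
deterministic polynomial time.  The parameters $\eta$, $\theta$, $\eps_0$, and
$r$ are constants.

\section{A decomposition with constant-size arc lists}\label{sec:decomp}

The results of this section hold for every tournament and do not involve the
relaxation.  We begin with a single round of the decomposition.

\begin{lemma}\label{lem:layers}
Let $T$ be a strong tournament with more than one vertex, let $w$ and $u$ be
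nonnegative weight functions, and let $\ell\geq2$ be an integer.  One can find a
separated family, and a list of at most $\ell+4$ arcs of $T$ for each member,
such that:
\begin{enumerate}[label={\rm(\roman*)}]
  \item the vertices in no member have $w$-weight at most $w(V)/\ell$;
  \item the vertices that lie in a member but witness no arc on its list have
  $u$-weight at most $\frac34u(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every nonempty set $X$ satisfies
\[
  \sum_{a\in X}u(a)\,u(X\cap N^-[a])\geq\tfrac12u(X)^2,
\]
so some $a\in X$ has $u(X\cap N^-[a])\geq u(X)/2$.  The same holds for
out-neighborhoods.  Applying this first to $V$ and then to $N^-[a]$, we obtain
vertices $a,b$ for which $Y=N^-[a]\cap N^+[b]$ has $u(Y)\geq u(V)/4$.

Let $\dist(v)$ be the directed distance from $a$ to $v$, and let
$a=p_0,p_1,\ldots,p_d=b$ be a shortest path.  We claim that every
$v\in Y\setminus\{a,b\}$ witnesses an arc $p_j\to p_{j+1}$ with
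\begin{equation}\label{eq:near}
  \dist(v)-2\leq j\leq\dist(v)+1.
\end{equation}
We have $v\to p_0$ and $p_d\to v$.  If $v$ is not on the path, then some $j$
satisfies $v\to p_j$ and $p_{j+1}\to v$, and these two arcs
imply~\eqref{eq:near}.  If $v=p_i$, then $i\geq2$ because $v\to p_0$.  Since the
path is shortest, $p_i\to p_{i-2}$, and we take $j=i-2$.

Group the vertices by $\dist(v)$ modulo $\ell$, and discard a class of least
$w$-weight.  This gives~(i).  The nonnegative integers outside the discarded
residue class form runs of at most $\ell-1$ consecutive values.  The vertices
whose distances lie in one run form a member of the family.  An arc increases
$\dist$ by at most one, so no arc leads from a member to a later member.  Hence
the family is separated.

For a given member, at most $\ell+2$ indices $j$ occur in~\eqref{eq:near}.  Put
the corresponding path arcs on its list.  In a strong tournament with more than
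one vertex, every vertex witnesses some arc, so we may add one arc witnessed by
$a$ and one witnessed by $b$.  Now every vertex of $Y$ that was not discarded
witnesses an arc on the list of its member, which gives~(ii).
\end{proof}

\begin{theorem}[Decomposition]\label{thm:decomp}
For every $\eta\in(0,1)$ there is an integer
$L(\eta)=O(\eta^{-1}\log^2(2/\eta))$ with the following property.  Given $T$ and
$w$, one can find a separated family of weight at least $(1-\eta)w(V)$ in which
each member either is a single vertex, or has a list of at most $L(\eta)$ arcs
of $T$ such that every vertex of the member witnesses an arc on the list.
\end{theorem}

The ends of a listed arc need not belong to the member.

\begin{proof}
Let $t$ be the least integer with $(3/4)^t\leq\eta/2$, and put
$\ell=\lceil2t/\eta\rceil$ and $L(\eta)=t(\ell+4)$.  Start with the family
$\{V\}$ and an empty list.  Call a vertex \emph{pending} if it lies in a member
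with more than one vertex and witnesses no arc on the list of that member.

In one round, replace every member by its strong components.  Then apply
Lemma~\ref{lem:layers} to each component with more than one vertex, taking
$u=w$ on pending vertices and $u=0$ elsewhere.  Each new member inherits the old
list and appends the arcs supplied by the lemma.  A vertex that is not pending
never becomes pending.  Thus a round discards weight at most $w(V)/\ell$ and
multiplies the pending weight by at most $3/4$.

After $t$ rounds, discard all pending vertices.  The total loss is at most
$(t/\ell+(3/4)^t)w(V)\leq\eta w(V)$, and each list has at most $L(\eta)$ arcs.
\end{proof}

\section{Rounding with a surplus at large bias}\label{sec:large}

\begin{definition}[Attainable pair]
For $\theta>0$, the pair $(r,\theta)$ is \emph{attainable} if, given $T$, $w$,
and an $r$-local distribution, one can find a transitive set $A$ with
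\[
  w(A)\geq\sum_{v\in V}w(v)(s_v-\theta)^+.
\]
\end{definition}

The pair $(3,1)$ is attainable, with $A=\emptyset$.  The next lemma shows that
one conditioning step gains as much as the minimum bias.

\begin{lemma}\label{lem:condition}
Let $(r,\theta)$ be attainable with $r\geq3$, and let $\eta\in(0,1)$.  Given an
$(r+2L(\eta))$-local distribution in which every vertex has bias at least
$\eps$, one can find a transitive set $A$ with
\[
  w(A)\geq\sum_{v\in V}w(v)\bigl(\min\{1,s_v+\eps-\theta\}-\eta\bigr).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:decomp} and keep every member that is a single vertex.
Let $P$ be another member, and let $Q$ be the set of ends of its listed arcs.
Then $|Q|\leq2L(\eta)$.  For each $I\subseteq Q$ with $\mu_Q(I)>0$, condition on
$J\cap Q=I$.  This gives an $r$-local distribution, whose biases we denote by
$s_v^I$.  Run the algorithm for $(r,\theta)$ on $T[P]$ with each of these
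distributions, and let $A_P$ be the heaviest output.

Fix $v\in P$ and a listed arc $a\to b$ that it witnesses.  If $a,b\in I$, then
$s_v^I=-1$.  Therefore, for every $I$,
\[
  (s_v^I-\theta)^+\geq s_v^I-\theta+\one[a,b\in I].
\]
Averaging over $I$ and using~\eqref{eq:pair} gives
\[
  \sum_I\mu_Q(I)(s_v^I-\theta)^+
  \geq s_v-\theta+\E[\chi_{ab}]\geq s_v+\eps-\theta.
\]
Hence $w(A_P)\geq\sum_{v\in P}w(v)(s_v+\eps-\theta)$.  The union of all chosen
sets is transitive.  The vertices outside the family have weight at most
$\eta w(V)$, so they contribute at most $\eta w(V)$ to
$\sum_v w(v)\min\{1,s_v+\eps-\theta\}$.
\end{proof}

\begin{corollary}\label{cor:attain}
For every $\theta\in(0,1]$ there is an integer $r(\theta)\geq3$ such that
$(r(\theta),\theta)$ is attainable.  Moreover,
$r(\theta)=O(\theta^{-1}\log^2(2/\theta))$.
\end{corollary}

\begin{proof}
Suppose that $(r,\theta)$ is attainable.  Apply Lemma~\ref{lem:condition} with
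$\eps=2\theta/3$ and $\eta=\theta/3$ to the vertices of bias at least
$2\theta/3$.  The coefficient of $w(v)$ in its conclusion is $s_v-2\theta/3$.
Thus $(r+2L(\theta/3),2\theta/3)$ is attainable.  Iterate from $(3,1)$ and sum
the increments.
\end{proof}

\begin{lemma}[Surplus]\label{lem:surplus}
For every $\eps_0\in(0,1)$ there is an integer
$R(\eps_0)=O(\eps_0^{-1}\log^2(2/\eps_0))$ with the following property.  Given
$\eps\geq\eps_0$ and an $R(\eps_0)$-local distribution in which every vertex has
bias at least $\eps$, one can find a transitive set $A$ with
\[
  w(A)\geq\sum_{v\in V}w(v)\min\{1,s_v+\eps/2\}.
\]
\end{lemma}

\begin{proof}
Put $\theta=\eta=\eps_0/4$ and $R(\eps_0)=r(\theta)+2L(\eta)$.  Let $V'$ be the
set of vertices that lie in a triangle.  Each $v\in V'$ witnesses an arc, so
$x_v\geq\eps$ and $s_v\leq1-2\eps$.  When Lemma~\ref{lem:condition} is applied to
$T[V']$, the coefficient of $w(v)$ is therefore
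$s_v+\eps-\eps_0/2\geq s_v+\eps/2$.  Add $V\setminus V'$ to the output.
\end{proof}

Deleting all vertices of bias less than $\eps_0$ and applying this lemma to the
rest already gives gap at most $2/(1-\eps_0)$.  To reach two, we must recover
weight from the vertices of smaller positive bias.

\section{Heavy transitive sets at small bias}\label{sec:small}

Throughout this section, we fix the absolute constants
\[
  \eta=\frac1{50},\qquad L=L(\eta),\qquad \theta=\frac1{12L},\qquad
  c=\frac{\eta\theta}{2L},\qquad r_1=r(\theta)+4L.
\]
Expectations refer to one $r_1$-local distribution $\mu$ on $T$.  We call a set
$P$ \emph{solved} once we have found a transitive subset of weight at least
$2c\,w(P)$.  Single vertices and sets of weight zero are solved trivially.

\begin{lemma}[Amplification]\label{lem:amplify}
Let $U\subseteq V$, let $f$ be a $2L$-local function with values in $[0,1]$, and
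let $\beta\geq0$ and $\lambda>0$.  Suppose that
\[
  \E[f\xi_v]\geq\beta\quad(v\in U),
  \qquad
  \E[f\chi_{ab}]\geq\lambda\quad(a,b\in U,\ a\neq b).
\]
Then one can find a separated family of subsets of $U$, of weight at least
$(1-\eta)^2w(U)$, in which each member $P$ either is solved or comes with a
$2L$-local function $h_P$ with values in $[0,1]$ such that
\[
  \E[fh_P\,\xi_v]\geq\beta+\tfrac56\lambda\qquad(v\in P).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:decomp} to $T[U]$.  Consider a member $P$ with positive
weight and more than one vertex, and let $e_1,\ldots,e_k$ be its listed arcs.
Here $k\leq L$, and the ends of these arcs lie in $U$.  Define
\[
  \varphi_i=\frac{\lambda}{\E[f\chi_{e_i}]}\,\chi_{e_i},\qquad
  h=\prod_{i=1}^k(1-\varphi_i),\qquad
  g_i=f\,(1-\varphi_i-h).
\]
Each $\varphi_i$ takes values in $[0,1]$ and satisfies $\E[f\varphi_i]=\lambda$.
Thus $h$ is a $2L$-local function with values in $[0,1]$.  Since
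\[
  1-\varphi_i-h=(1-\varphi_i)\Bigl(1-\prod_{j\neq i}(1-\varphi_j)\Bigr),
\]
we have $0\leq g_i\leq f\sum_{j\neq i}\varphi_j$.  In particular, $g_i$ is a
nonnegative $4L$-local function with $\E[g_i]\leq L\lambda$.  Put
\[
  X_i=\{v\in P:\E[g_i\xi_v]>\lambda/6\}.
\]

Suppose first that $w(X_i)\geq(\eta/L)w(P)$ for some $i$.  Then $X_i$ is
nonempty, so $\E[g_i]>0$.  The reweighting of $\mu$ by $g_i$ is
$r(\theta)$-local, and it gives every vertex of $X_i$ bias greater than
$1/(6L)=2\theta$.  By Corollary~\ref{cor:attain}, we find a transitive subset of
$X_i$ of weight at least $\theta w(X_i)\geq2c\,w(P)$.  Hence $P$ is solved.

Otherwise, remove $X_1\cup\cdots\cup X_k$ from $P$.  This loses weight at most
$\eta w(P)$.  Let $v$ be a remaining vertex, and let $e_i$ be an arc that it
witnesses.  By~\eqref{eq:kill}, $\E[f\varphi_i\xi_v]=-\lambda$.  Since
$fh=f-f\varphi_i-g_i$ and $v\notin X_i$,
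\[
  \E[fh\,\xi_v]=\E[f\xi_v]+\lambda-\E[g_i\xi_v]\geq\beta+\tfrac56\lambda.
\]
So $h$ is the required function for the reduced member.
\end{proof}

The hypothesis of the next theorem mentions no reweighting function.  This is
what allows a recursion of unbounded depth with a fixed value of $r_1$.

\begin{theorem}\label{thm:small}
Let $U\subseteq V$ and $0<\delta\leq1$.  Suppose that $s_v\geq0$ for all
$v\in U$ and $\E[\chi_{ab}]\geq\delta$ for all distinct $a,b\in U$.  Then one
can find a transitive subset of $U$ of weight at least $c\,\delta^{1/4}w(U)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:amplify} to $U$ with $f=1$, $\beta=0$, and
$\lambda=\delta$.  In each unsolved member $P$ we have
$\E[h_P\xi_v]\geq5\delta/6$ for all $v\in P$.  By~\eqref{eq:pair}, also
$\E[h_P\chi_{ab}]\geq5\delta/6$ for all distinct $a,b\in P$.  We may therefore
apply the lemma again to $P$, with $f=h_P$ and $\beta=\lambda=5\delta/6$.

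Together with the members solved in the first application, this gives a
separated family of weight at least $(1-\eta)^4w(U)\geq0.92\,w(U)$.  Each
unsolved member $P'\subseteq P$ satisfies
\begin{equation}\label{eq:grown}
  \E[h_Ph_{P'}\xi_v]\geq\Bigl(\frac56+\frac{25}{36}\Bigr)\delta
  >\frac32\,\delta\qquad(v\in P').
\end{equation}
Since $0\leq h_Ph_{P'}\leq1$, inequality~\eqref{eq:pair} now gives
\[
  \E[\chi_{ab}]\geq\E[h_Ph_{P'}\chi_{ab}]\geq\tfrac32\,\delta
  \qquad(a,b\in P',\ a\neq b).
\]
Thus $P'$ satisfies the hypothesis with $3\delta/2$ in place of $\delta$, for
the \emph{original} distribution $\mu$.  We discard $h_P$ and $h_{P'}$ and
recurse on $P'$.

The left side of~\eqref{eq:grown} is at most one, so no unsolved member exists
when $3\delta/2>1$.  The recursion therefore has depth $O(\log(2/\delta))$, and
we argue by induction on this depth.  Each member yields a transitive subset
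carrying a fraction at least
\[
  \min\{2c,\;c(3\delta/2)^{1/4}\}\geq1.1\,c\,\delta^{1/4}
\]
of its weight.  The union of these subsets is transitive, and
$0.92\cdot1.1>1$.
\end{proof}

A vertex with $x_v$ close to zero can rarely be deleted.  The next lemma lets us
keep all such vertices together with half of the set just found.

\begin{lemma}\label{lem:split}
Let $Z=\{v:s_v>2/3\}$, and let $B\subseteq V\setminus Z$ be a transitive set of
vertices with nonnegative bias.  One can find a partition $B=B_1\cup B_2$ such
that $Z\cup B_1$ and $Z\cup B_2$ are transitive.
\end{lemma}

\begin{proof}
We have $x_v<1/6$ on $Z$ and $x_v\leq1/2$ on $B$.  The values on a triangle sum
to at least one, so every triangle in $Z\cup B$ has exactly one vertex in $Z$.
In particular, $Z$ is transitive, and the in-neighbors in $Z$ of a vertex
$b\in B$ form an initial segment of the order on $Z$.  Let $p(b)$ be its length.

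Write $b\prec b'$ if $b\to b'$ and $p(b)>p(b')$.  This is a strict partial order
because $B$ is transitive.  Moreover, $b\prec b'$ holds exactly when $b\to b'$
has a witness $z\in Z$, and then $\E[\chi_{bb'}]\leq x_z<1/6$.  If three
vertices formed a chain, inclusion--exclusion would show that $J$ contains at
least one of them with probability greater than
$3\cdot\frac12-3\cdot\frac16=1$.  Hence there is no such chain.  The minimal
elements and the remaining elements are two antichains, which we take as $B_1$
and $B_2$.
\end{proof}

\section{The rounding algorithm and its analysis}\label{sec:algorithm}

With $c$ and $r_1$ from Section~\ref{sec:small}, define
\[
  \eps_0=(c/4)^{12},\qquad r_0=\max\{r_1,R(\eps_0)\}.
\]
The input consists of $T$, $w$, and an $r_0$-local distribution.  Put
\[
  Z=\{v:s_v>2/3\},\qquad U=\{v:0<s_v\leq2/3\},\qquad
  U_\eps=\{v\in U:s_v\geq\eps\}.
\]
The algorithm returns the heaviest of the following transitive sets.

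\begin{description}[leftmargin=3.4cm,style=nextline]
\item[Basic candidate.]
Take the set $Z$.

\item[Surplus candidates.]
For each $\eps\in\{s_v:v\in U\}$ with $\eps\geq\eps_0$, apply
Lemma~\ref{lem:surplus} to $T[Z\cup U_\eps]$.

\item[Amplified candidates.]
For each $\eps\in\{s_v:v\in U\}$, apply Theorem~\ref{thm:small} to $U_\eps$ with
$\delta=\eps$, which~\eqref{eq:pair} permits.  Split the output by
Lemma~\ref{lem:split}, and take the union of $Z$ and the heavier part.
\end{description}

\begin{theorem}\label{thm:round}
The algorithm returns a transitive set $A$ with $w(A)\geq\sum_v w(v)s_v^+$.
Equivalently, the FVS $V\setminus A$ satisfies
\[
  w(V\setminus A)\leq\sum_{v\in V}w(v)\min\{1,2x_v\}.
\]
\end{theorem}

\begin{proof}
Let $\tau=\sum_v w(v)s_v^+$ and $\sigma=\sum_{v\in U}w(v)s_v$, so that
$\tau\leq w(Z)+\sigma$.  For real $\eps\in(0,2/3]$, define
\[
  F(\eps)=w(U_\eps),\qquad
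  H(\eps)=\sum_{v\in U}w(v)\min\{s_v,\eps\}=\int_0^\eps F(t)\,dt.
\]
Note that $H(2/3)=\sigma$ and
$\sum_{v\in U\setminus U_\eps}w(v)s_v=H(\eps)-\eps F(\eps)$.

We claim that
\begin{align}
  w(A)&\geq\sum_{v\in Z\cup U_\eps}w(v)s_v+\frac\eps2F(\eps)
  &&(\eps_0\leq\eps\leq2/3),\label{eq:cand1}\\
  w(A)&\geq w(Z)+\frac c2\,\eps^{1/4}F(\eps)
  &&(0<\eps\leq2/3).\label{eq:cand2}
\end{align}
If $U_\eps$ is empty, both bounds follow from the basic candidate.  Otherwise,
raise $\eps$ to the least bias in $U_\eps$.  This leaves $U_\eps$ unchanged and
does not decrease either right side.  The surplus candidate then
gives~\eqref{eq:cand1}, because $s_v+\eps/2\leq1$ for $v\in U$.  The amplified
candidate gives~\eqref{eq:cand2}.

Suppose that $w(A)<\tau$.  Since $w(A)\geq w(Z)$, we have $\sigma>0$.  The right
side of~\eqref{eq:cand1} equals $\tau-H(\eps)+\frac32\eps F(\eps)$, so
\[
  \eps F(\eps)<\tfrac23H(\eps)\qquad(\eps_0\leq\eps\leq2/3).
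\]
The function $H$ is continuous and piecewise linear, with derivative $F$ outside
a finite set.  Hence $\eps^{-2/3}H(\eps)$ decreases on $[\eps_0,2/3]$, and
\begin{equation}\label{eq:lower}
  H(\eps_0)\geq(3\eps_0/2)^{2/3}H(2/3)\geq\eps_0^{2/3}\sigma.
\end{equation}
On the other hand,~\eqref{eq:cand2} and $w(A)<w(Z)+\sigma$ give
$F(t)<(2\sigma/c)\,t^{-1/4}$ for $0<t\leq2/3$.  Integrating,
\[
  H(\eps_0)\leq\frac{8\sigma}{3c}\,\eps_0^{3/4}
  =\frac{8\,\eps_0^{1/12}}{3c}\,\eps_0^{2/3}\sigma
  =\frac23\,\eps_0^{2/3}\sigma.
\]
This contradicts~\eqref{eq:lower}.  The second form of the statement follows
from $1-s_v^+=\min\{1,2x_v\}$.
\end{proof}

\section{Running time and the integrality gap}\label{sec:gap}

The decomposition uses a constant number of rounds of strong-component and
shortest-path computations.  The algorithms of Section~\ref{sec:large} have
constant recursion depth and make a constant number of calls for each member.
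Every distribution that they use arises from the input by a constant number of
reweightings, so its entries have polynomial encoding length.

In Theorem~\ref{thm:small}, the initial value of $\delta$ is a bias of the
input.  The depth $O(\log(2/\delta))$ is therefore polynomial in the input
length.  The sets treated at one depth are nonempty and disjoint, so there are
at most $n$ calls at each depth.  Each call starts from the original
distribution and a number $(3/2)^j\delta$, and hence all its numbers have
polynomial length.  Finally, there are at most $2n+1$ candidates.  The whole
rounding thus takes polynomial time, as does solving $\SA_{r_0}(T)$.

For the matching lower bound, a \emph{linear relaxation} is a system of linear
inequalities, possibly with extra variables, whose projection contains the
incidence vectors of all feasible solutions.  It may depend on the graph or
tournament, but not on the weights.  Bazzi, Fiorini, Pokutta, and
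Svensson~\cite{bazzi2019} proved the following.  For all $\eps>0$ and $d$, there
are graphs $G$ with arbitrarily many vertices such that every linear relaxation
of weighted vertex cover on $G$ with at most $|V(G)|^d$ inequalities has gap at
least $2-\eps$.

\begin{theorem}\label{thm:main}
For every fixed $r\geq r_0$, the integrality gap of $\SA_r$ for weighted $\TFVS$
is exactly $2$, and an FVS of weight at most twice the value of the relaxation
can be found in deterministic polynomial time.  No family of polynomial-size
linear relaxations of weighted $\TFVS$ has gap less than $2$.
\end{theorem}

\begin{proof}
The upper bound and the algorithm follow from Theorem~\ref{thm:round}.  For the
lower bound we use a reduction in the style of~\cite{speckenmeyer1990}.  Given a
graph $G$ on $v_1,\ldots,v_m$, take the transitive tournament with order
$v_1,z_1,v_2,\ldots,z_{m-1},v_m$, and reverse the arcs that correspond to edges
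of $G$.  A subset of $V(G)$ is an FVS exactly when it is a vertex cover of $G$.
Thus fixing $x_{z_i}=0$ for all $i$ turns a relaxation for this tournament into
a relaxation of vertex cover on $G$, with at least the same value.  If every
$z_i$ has weight $w(V(G))$, the two integral optima agree.  The bound
of~\cite{bazzi2019} now applies.
\end{proof}

A digraph is \emph{semicomplete} if every two vertices are joined by at least
one arc.  It is \emph{quasi-transitive} if, for distinct vertices with
$a\to b\to c$, the vertices $a$ and $c$ are joined by at least one arc.  Local
distributions on a digraph are defined as before, with acyclic sets in place of
transitive sets.  For fixed $r$ they form a linear relaxation of polynomial
size.

\begin{corollary}\label{cor:quasi}
For weighted feedback vertex set in quasi-transitive digraphs, the relaxation
by $r_0$-local distributions has integrality gap exactly $2$.
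\end{corollary}

\begin{proof}
In a semicomplete digraph, the vertices of a $2$-cycle satisfy $s_a+s_b\leq0$.
The vertices of positive bias therefore induce a tournament, and
Theorem~\ref{thm:round} gives the upper bound in this case.

Bang-Jensen and Huang~\cite{bangjensen1995} proved that every quasi-transitive
digraph with more than one vertex arises by substituting smaller
quasi-transitive digraphs for the vertices of a digraph $D$ that is semicomplete
or acyclic.  A vertex set is acyclic exactly when it is acyclic within each part
and the parts that it meets form an acyclic set in $D$.  Extending an acyclic
$D$ to a transitive tournament does not change this condition.  By induction,
every quasi-transitive digraph has the same acyclic sets, and hence the same
local distributions, as some semicomplete digraph.  The lower bound holds
because tournaments are quasi-transitive.
\end{proof}

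\section{Inequalities of constant support}\label{sec:support}

A vector $x$ satisfies all valid inequalities on at most $r$ vertices exactly
when each such set of vertices carries a distribution on transitive subsets with
marginals $1-x_v$.  These distributions need not agree on pairs.  We show that
this weaker requirement never gives gap two.

Call a tournament \emph{positive} if some probability distribution on its
transitive sets contains every vertex with probability greater than $1/2$.  Call
it \emph{$r$-positive} if all its subtournaments on at most $r$ vertices are
positive.  Note that marginals can always be lowered to prescribed values by
deleting vertices at random.

\begin{lemma}\label{lem:construct}
Let $r\geq2$, and let $\alpha,\zeta\in(0,1]$ be rational.  Suppose that some
$r$-positive tournament of total weight one has no transitive set of weight more
than $\alpha$.  Then the same holds with $\alpha/(1+\alpha)+5\zeta$ in place of
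$\alpha$.
\end{lemma}

\begin{proof}
Replace each vertex of the given tournament by a transitive tournament on
$m\geq\zeta^{-2}$ vertices, dividing its weight equally.  The result $W$ is
again $r$-positive.  For $K\subseteq V(W)$, let $\psi(K)$ be the maximum weight
of a transitive set in $W-K$.  Suppose that $K$ contains each vertex
independently with probability $p$.  The surviving fraction of each group of $m$
vertices differs from $1-p$ by at most $m^{-1/2}\leq\zeta$ in expectation.  A
transitive set of $W$ projects to a transitive set of the given tournament, so
$\E[\psi(K)]\leq(1-p)\alpha+\zeta$.

Let $B$ be a set of $N$ new vertices, with $N$ large, and choose
$\lceil\zeta^{-2}\rceil N$ independent uniformly random maps
$\pi_i\colon V(W)\to B$.  Fix $P\subseteq B$.  By Hoeffding's inequality, the
average of $\psi(\pi_i^{-1}(P))$ exceeds $(1-|P|/N)\alpha+2\zeta$ with
probability at most $e^{-2N}$.  With high probability this happens for no $P$.
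Form the bipartite multigraph $\Gamma$ with an edge from $i$ to $\pi_i(v)$ for
every $i$ and $v$.  There are $O(N^{2k})$ possible cycles of length $2k$, each
present with probability $N^{-2k}$.  So the expected number of cycles of length
at most $r$, including pairs of parallel edges, is bounded as $N\to\infty$.
After deleting $o(N)$ maps, we obtain maps $\pi_1,\ldots,\pi_M$, with
$M\geq1/\zeta$, for which $\Gamma$ has no such cycle and
\begin{equation}\label{eq:sample}
  \frac1M\sum_{i=1}^M\psi(\pi_i^{-1}(P))
  \leq\Bigl(1-\frac{|P|}N\Bigr)\alpha+3\zeta\qquad(P\subseteq B).
\end{equation}

Make $B$ a transitive tournament and take copies $W_1,\ldots,W_M$ of $W$.  For
$v\in W_i$, call $\pi_i(v)$ the \emph{anchor} of $v$.  Direct all arcs between
$B,W_1,\ldots,W_M$ from earlier to later sets, except that each vertex of a copy
points to its anchor.  Spread weight $\kappa=\alpha/(1+\alpha)$ uniformly over
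$B$, and scale each copy to total weight $(1-\kappa)/M$.

Let $A$ be a transitive set, and put $P=A\cap B$ and $p=|P|/N$.  Suppose that
$A$ has two vertices in some copy.  Their anchors are distinct.  If a vertex
$v\in A$ in a later copy had its anchor in $P$, one of the two would witness the
arc from $v$ to its anchor.  Hence, with at most one exception, each $A\cap W_i$
has at most one vertex or avoids $\pi_i^{-1}(P)$.  By~\eqref{eq:sample} and
$(1-\kappa)\alpha=\kappa$,
\[
  w(A)\leq\kappa p+(1-\kappa)\Bigl((1-p)\alpha+3\zeta+\frac1m+\frac1M\Bigr)
  \leq\kappa+5\zeta.
\]

We now check that each set $S$ of at most $r$ vertices is positive.  Let
$t_1,\ldots,t_q$ be the vertices of $S\cap B$ in their transitive order.  Call
$v\in S\setminus B$ \emph{attached} if its anchor lies in $S$, and then denote
that anchor by $t_{j(v)}$.  For some $\gamma>0$, each set $S\cap W_i$ has a
distribution on transitive subsets with any prescribed marginals in
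$[0,1/2+\gamma]$.

Let $p_1,\ldots,p_q$ be within $\gamma$ of $1/2$.  Prescribe the marginal
$1-p_{j(v)}$ for each attached $v$, and $1/2+\gamma$ for every other vertex of
$S\setminus B$.  The edges of $\Gamma$ given by attached vertices form a forest.
By sampling outward from a root in each tree, we can therefore couple the
distributions on the sets $S\cap W_i$ so that $t_j$ is kept with probability
$p_j$, and an attached vertex is kept exactly when its anchor is not.  The
resulting distribution $\nu_0$ is supported on transitive sets.

For attached $v$, the set $J_v=\{t_1,\ldots,t_{j(v)},v\}$ is transitive.  Let
$\nu_1$ choose $J_v$ with probability proportional to $r^{j(v)}$, or the empty
set if no vertex is attached.  For attached $u$, put
\[
  d_u(J)=\one[u\in J]+\one[t_{j(u)}\in J]-1.
\]
Then $d_u(J_v)$ equals $1$ if $v=u$, equals $-1$ if $j(v)<j(u)$, and equals $0$
otherwise.  Fewer than $r$ vertices are attached, so $\E_{\nu_1}[d_u]>0$.  Under
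$\nu_0$ we have $d_u=0$.

Consider $(1-\eps)\nu_0+\eps\nu_1$ for small $\eps>0$.  We can choose the $p_j$
so that every $t_j$ is kept with probability exactly $1/2+\eps^2$.  An attached
vertex $u$ is then kept with probability $1/2+\eps\,\E_{\nu_1}[d_u]-\eps^2$, and
each remaining vertex with probability $(1-\eps)(1/2+\gamma)$.  Both exceed
$1/2$ when $\eps$ is small enough.
\end{proof}

\begin{theorem}\label{thm:support}
For every $r\geq3$, the relaxation of weighted $\TFVS$ formed by all valid
inequalities with at most $r$ nonzero coefficients has integrality gap strictly
greater than $2$.
\end{theorem}

\begin{proof}
There are finitely many positive tournaments on at most $r$ vertices.  Hence,
for some $\gamma\in(0,1/2)$ depending only on $r$, each has a distribution on
transitive sets with all marginals equal to $1/2+\gamma$.  On every $r$-positive
tournament, the constant vector $x_v=1/2-\gamma$ is therefore feasible for the
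relaxation.

Start from a single vertex, with $\alpha=1$, and apply
Lemma~\ref{lem:construct} repeatedly with small $\zeta$.  The map
$\alpha\mapsto\alpha/(1+\alpha)$ sends $1/k$ to $1/(k+1)$.  So we reach an
$r$-positive tournament of total weight one whose transitive sets have weight at
most $\gamma$.  Its gap is at least $(1-\gamma)/(1/2-\gamma)>2$.
\end{proof}

\section{Discussion}

We have made no effort to keep $r_0$ small, and the value given by the proof
exceeds $10^{100}$.  Most of this comes from the choice $\eps_0=(c/4)^{12}$,
which determines the number of rounds used in Lemma~\ref{lem:surplus}.  One
round has gap $7/3$~\cite{aprile2023}, and we do not know whether two rounds
already have gap two.

The orientation of the tournament enters the upper bound only through
Theorem~\ref{thm:decomp} and Lemma~\ref{lem:split}.  All other steps use only
that the forbidden sets are triples.  For cluster vertex deletion, where the
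triples are the induced three-vertex paths, $\operatorname{poly}(1/\eps)$ rounds
give gap $2+\eps$~\cite{aprilecvd2023}.  Our argument does not apply there,
because the analogue of Theorem~\ref{thm:decomp} fails on bounded-degree
expanders.

\end{document}
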